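# Bounded Acyclicity of Groups acting on Cantor Sets via Averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andritsch proved that the homeomorphism group of the Cantor set and Thompson's group $V$ are boundedly acyclic. We give one short proof of both statements, which starts from the definition of bounded cohomology and quotes no theorem of that theory. The main step is an application of Bessel's inequality on a finite probability space. It shows that every group with commuting conjugates is boundedly acyclic, and it replaces the theorems on binate groups and lamplighter groups on which the earlier proofs rest.

## 1 Introduction

### 1.1 Motivation and Earlier Work

A discrete group $G$ is *boundedly acyclic* if $\mathrm H^n_b(G;\mathbb R)=0$ for all $n\geq1$. Amenable groups have this property [Joh]. Many non-amenable examples come from displacing a subgroup to copies that commute with it. This method goes back to Matsumoto and Morita [MM] and was extended to binate groups by Fournier-Facio, Löh and Moraschini [FLM]. Monod [Mon] used ergodic theory to treat lamplighter groups and Thompson's group $F$. Campagnolo, Fournier-Facio, Lodha and Moraschini [CFLM1] then treated all groups with *commuting cyclic conjugates*.

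A weaker condition, which goes back to Kotschick [Kot], imposes no structure on the conjugating elements.

**Definition 1.1.** A group $H$ has *commuting conjugates* if for every finite $S\subseteq H$ there is $t\in H$ such that each element of $S$ commutes with each element of $tSt^{-1}$.

Fournier-Facio and Lodha [FL] showed that this condition forces $\mathrm H^2_b(H;\mathbb R)=0$. The various displacement conditions are compared in [CFLM2].

We are concerned with the following result about the Cantor set $K$.

**Theorem 1.2** (Andritsch [And])**.** *The group $\operatorname{Homeo}(K)$ and Thompson's group $V$ are boundedly acyclic.*

Andritsch handles the two groups separately. The closest later work is by Wu, Wu, Zhao and Zhou [WWZZ, Theorem 6.2], who cover all topological full groups acting extremely proximally on $K$. A related argument appears in [FWZ, Section 7]. These proofs follow a scheme from [FLM, MN] and import three tools:

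1. one of the vanishing theorems of [FLM, Mon, CFLM1], applied to stabilizers;
2. the bounded acyclicity of the complex of a generic relation [MN];
3. the computation of bounded cohomology from boundedly acyclic resolutions [MR], together with the Eckmann–Shapiro lemma.

Most of the depth lies in the first tool.

### 1.2 Present work

We keep the idea of passing to stabilizers, but import none of these tools. The first one is replaced by a direct proof of the following statement, which we have not found in the literature in degrees $n\ge3$.

**Theorem 1.3.** *Every group with commuting conjugates is boundedly acyclic.*

The idea is to evaluate a cocycle on products of independent random elements taken from $N$ commuting conjugates of a finite set. Conditioning on the factors from any one conjugate gives a cocycle cohomologous to the original one. A bounded function cannot depend much on each of $N$ independent variables, so one of these cocycles is almost constant on the given finite set.

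The proof gives a universal bound on primitives. This lets us work with all tuples of germs rather than only generic ones, so the second tool is not needed. The third reduces to a diagram chase.

We use two properties of a subgroup $G\leq\operatorname{Homeo}(K)$.

* **(P) Extreme proximality.** For all clopen sets $A\neq K$ and $B\neq\emptyset$ there is $\gamma\in G$ with $\gamma A\subseteq B$.
* **(S) Swaps.** If $\gamma\in G$ and $A$ is a clopen set with $\gamma A\cap A=\emptyset$, then $G$ contains the homeomorphism $[\gamma,A]$ that equals $\gamma$ on $A$, equals $\gamma^{-1}$ on $\gamma A$, and is the identity elsewhere.

**Theorem 1.4.** *Every subgroup of $\operatorname{Homeo}(K)$ satisfying (P) and (S) is boundedly acyclic.*

This implies Theorem 1.2. Since topological full groups satisfy (S), it also recovers [WWZZ, Theorem 6.2].

### 1.3 Organisation

Section 2 recalls the definition of bounded cohomology and proves Theorem 1.3. Section 3 proves Theorem 1.4, and Section 4 deduces Theorem 1.2. Section 5 compares the argument with its predecessors.

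### 1.4 Notations and Conventions

Groups are discrete and act on the left. We take $K=\{0,1\}^{\mathbb N}$, to which every Cantor set is homeomorphic. We write $\ell^\infty(E)$ for the bounded real functions on a set $E$, and $\|\cdot\|$ for the supremum norm. The power $E^0$ is a point, and a superscript group denotes invariants. The proof of a claim ends with $\dashv$.

## 2 Bounded Cohomology

### 2.1 Basic Definitions

For a group $G$ and $n\geq-1$, an *$n$-cochain* is an element of $\ell^\infty(G^{n+1})$. The group acts diagonally on $G^{n+1}$, and the coboundary of an $(n-1)$-cochain $b$ is

$$\delta b(g_0,\dots,g_n)=\sum_{i=0}^n(-1)^i\,b(g_0,\dots,\widehat{g_i},\dots,g_n).$$

For $n\geq 1$, the *bounded cohomology* $\mathrm H^n_b(G;\mathbb R)$ is the $n$-th cohomology of the complex $\ell^\infty(G^{\bullet+1})^G$. The term $\mathbb R$ in degree $-1$ does not affect these degrees.

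### 2.2 Averaging Cocycles

Let $\operatorname{Prob}(G)$ be the set of finitely supported probability measures on $G$. We regard it as a subset of the group algebra $\mathbb R[G]$, so it contains $G$ and is closed under products. We extend each cochain $c$ to $\operatorname{Prob}(G)$ by

$$c(\mu_0,\dots,\mu_n)=\sum_{g_0,\dots,g_n}\mu_0(g_0)\cdots\mu_n(g_n)\,c(g_0,\dots,g_n).$$

This preserves the norm, invariance under any subgroup, and the identity $\delta c=0$. The next lemma is the classical prism homotopy.

**Lemma 2.1.** *Let $H\leq G$, let $c$ be an $H$-invariant $n$-cocycle with $n\geq0$, and let $\varphi\colon G\to\operatorname{Prob}(G)$ be $H$-equivariant. Put $\varphi^*c(g_0,\dots,g_n)=c(\varphi g_0,\dots,\varphi g_n)$. Then $\varphi^*c-c=\delta b_\varphi$ for an $H$-invariant cochain $b_\varphi$ with $\|b_\varphi\|\leq n\|c\|$.*

*Proof.* Set

$$b_\varphi(g_0,\dots,g_{n-1})=\sum_{i=0}^{n-1}(-1)^i\,c(g_0,\dots,g_i,\varphi g_i,\dots,\varphi g_{n-1}),$$

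and expand the identity $\sum_{i=0}^n(-1)^i\,\delta c(g_0,\dots,g_i,\varphi g_i,\dots,\varphi g_n)=0$. The terms that omit $g_i$ or $\varphi g_i$ from the $i$-th summand telescope to $\varphi^*c-c$. The other terms add up to $-\delta b_\varphi$. $\square$

### 2.3 Groups with Commuting Conjugates

Theorem 1.3 is the case $H=G$ of the following proposition.

**Proposition 2.2.** *Let $H\leq G$, where $H$ has commuting conjugates, and let $n\geq0$. Every $H$-invariant cocycle $c\in\ell^\infty(G^{n+1})$ equals $\delta b$ for an $H$-invariant cochain $b$ with $\|b\|\leq(n+1)\|c\|$.*

*Proof.* The $H$-invariant $(n-1)$-cochains of norm at most $(n+1)\|c\|$ form a compact set for pointwise convergence. By the finite intersection property it suffices, given a non-empty finite set $T\subseteq G$ and $\varepsilon>0$, to find such a cochain $b$ with

$$|\delta b-c|\leq\varepsilon\quad\text{on }T^{n+1}.\tag{1}$$

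Choose representatives for the cosets $Hg$, and write $g=\pi(g)r$ with $\pi(g)\in H$ and $r$ a representative. The map $\pi\colon G\to H$ is $H$-equivariant. Put $S=\pi(T)$.

There are $t_1,\dots,t_N\in H$, with $N$ as large as we like, such that the sets $t_kSt_k^{-1}$ commute pairwise. Indeed, applying Definition 1.1 to the union of $N$ such conjugates produces $2N$ of them. We take $N\geq|S|^{n+1}\|c\|^2/\varepsilon^2$. Let $\nu$ be the uniform measure on $S$, and put

$$\nu_k=t_k\nu t_k^{-1},\qquad \mu=\nu_1\cdots\nu_N,\qquad \mu_j=t_j^{-1}\prod_{k\neq j}\nu_k,\qquad\lambda=c(\mu,\dots,\mu).$$

For $s=(s_0,\dots,s_n)\in S^{n+1}$ define $f_j(s)=c(s_0\mu_j,\dots,s_n\mu_j)$.

**Claim.** *For some $j$ we have $|f_j-\lambda|\leq\varepsilon$ on $S^{n+1}$.*

Let $\sigma_{ik}$, for $0\leq i\leq n$ and $1\leq k\leq N$, be independent uniform random elements of $S$. Put

$$w_i=\prod_{k=1}^N t_k\sigma_{ik}t_k^{-1},\qquad\Phi=c(w_0,\dots,w_n),\qquad\omega_j=(\sigma_{0j},\dots,\sigma_{nj}).$$

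The $w_i$ are independent with law $\mu$, so $\mathbb E\Phi=\lambda$. Conditionally on $\omega_j=s$, they are still independent. Since the $j$-th factor of $w_i$ commutes with the others, the conditional law of $w_i$ is

$$t_js_it_j^{-1}\prod_{k\neq j}\nu_k=t_js_i\mu_j.$$

As $c$ is invariant under $t_j$, we obtain $\mathbb E[\Phi\mid\omega_j=s]=f_j(s)$.

Thus $f_j(\omega_j)-\lambda$ is the orthogonal projection of $\Phi$ onto the space of mean-zero functions of $\omega_j$. These $N$ spaces are pairwise orthogonal, because the $\omega_j$ are independent. Bessel's inequality gives

$$\sum_{j=1}^N\frac1{|S|^{n+1}}\sum_{s\in S^{n+1}}\bigl(f_j(s)-\lambda\bigr)^2\;\leq\;\mathbb E[\Phi^2]\;\leq\;\|c\|^2 .$$

Hence $\sum_s(f_j(s)-\lambda)^2\leq|S|^{n+1}\|c\|^2/N\leq\varepsilon^2$ for some $j$. $\dashv$

For this $j$, apply Lemma 2.1 to $\varphi(g)=\pi(g)\mu_j$. By the claim, $|\varphi^*c-\lambda|\leq\varepsilon$ on $T^{n+1}$. The identity $\delta c(\mu,\dots,\mu)=0$ reads $\lambda=\sum_{i=0}^n(-1)^i\lambda$, so the constant $(n-1)$-cochain $\lambda$ has the constant $\lambda$ as its coboundary. Therefore $b=\lambda-b_\varphi$ satisfies

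$$\delta b-c=\lambda-\varphi^*c,\qquad\|b\|\leq(n+1)\|c\|.$$

This proves (1). $\square$

## 3 Homeomorphisms of the Cantor Set

Throughout this section, $G\leq\operatorname{Homeo}(K)$ satisfies (P) and (S).

### 3.1 Stabilizer Subgroups

For a finite set $F\subseteq K$, let $G_{(F)}$ be the group of elements of $G$ that are the identity on some neighbourhood of $F$. A swap $[\gamma,A]$ belongs to $G_{(F)}$ whenever the closed set $A\cup\gamma A$ misses $F$.

**Lemma 3.1.** *If $F$ is finite and non-empty, then $G_{(F)}$ has commuting conjugates.*

*Proof.* Let $S\subseteq G_{(F)}$ be finite. Choose a clopen set $U\supseteq F$ on which all elements of $S$ are the identity, and put $A=K\setminus U$. Since $K$ has no isolated points, $U\setminus F$ contains a non-empty clopen set $B$. By (P) there is $\gamma\in G$ with $\gamma A\subseteq B$. Then $t=[\gamma,A]$ lies in $G_{(F)}$. The sets $S$ and $tSt^{-1}$ are supported in the disjoint sets $A$ and $\gamma A$, so they commute. $\square$

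### 3.2 Transitivity of the Action on Germs

Fix $z\in K$ and let $X=G/G_{(z)}$, with base point $o=G_{(z)}$. This is the set of germs at $z$ of elements of $G$, and it plays the role of the fat points of [MN, And]. The *core* of $go\in X$ is the point $gz\in K$.

The stabilizer of $go$ is $gG_{(z)}g^{-1}=G_{(gz)}$. Hence the stabilizer of any tuple of germs is $G_{(F)}$, where $F$ is its set of cores. By (P) the orbit $Gz$ is dense, so there are infinitely many cores.

**Lemma 3.2.** *For every finite $F\subseteq K$, the group $G_{(F)}$ acts transitively on the germs whose core is not in $F$.*

*Proof.* Let $y,y'$ be two such germs, with cores $u,u'$. Passing through a third germ if necessary, we may assume $u\neq u'$. Choose $\gamma\in G$ with $\gamma y=y'$, so that $\gamma u=u'$. Choose a clopen set $A\ni u$ so small that $A$, $\gamma A$ and $F$ are pairwise disjoint. The swap $[\gamma,A]\in G_{(F)}$ agrees with $\gamma$ near $u$, so it also sends $y$ to $y'$. $\square$

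### 3.3 Bounded Cohomology of $G$

*Proof of Theorem 1.4.* For $p,q\geq-1$ put

$$C^{p,q}=\ell^\infty(G^{p+1}\times X^{q+1})^G .$$

Let $\delta$ and $d$ be the coboundary operators in the $G$-variables and in the $X$-variables. They commute. We must show that $C^{\bullet,-1}$ has no cohomology in positive degrees.

**Claim 1.** *For every $q\geq0$, the complex $(C^{\bullet,q},\delta)$ is exact.*

The map $\delta$ is injective on $C^{-1,q}$. Let $p\geq0$ and let $f\in C^{p,q}$ satisfy $\delta f=0$. Choose a representative $\mathbf x$ of each $G$-orbit in $X^{q+1}$. The cocycle $f(\,\cdot\,;\mathbf x)$ is invariant under the stabilizer of $\mathbf x$, which has commuting conjugates by Lemma 3.1. Proposition 2.2 gives a primitive $b_{\mathbf x}$ that is invariant under this stabilizer and has norm at most $(p+1)\|f\|$. The formula

$$b(\gamma g_1,\dots,\gamma g_p;\gamma\mathbf x)=b_{\mathbf x}(g_1,\dots,g_p)\qquad(\gamma\in G)$$

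therefore defines an element $b\in C^{p-1,q}$ with $\delta b=f$. $\dashv$

**Claim 2.** *For every $p\geq-1$, the complex $(C^{p,\bullet},d)$ is exact.*

The map $d$ is injective on $C^{p,-1}$. Let $q\geq0$ and let $f\in C^{p,q}$ satisfy $df=0$. For $\mathbf g=(g_0,\dots,g_p)$ put

$$e(\mathbf g;x_1,\dots,x_q)=f(\mathbf g;y,x_1,\dots,x_q),$$

where $y$ is chosen as follows.

* If $p\geq0$, take $y=g_0o$.
* If $p=-1$, take any germ $y$ whose core differs from the cores of all the $x_i$. By Lemma 3.2 and the invariance of $f$, the value does not depend on this choice.

In both cases $e$ is bounded and $G$-invariant. A germ $y$ that is allowed for $(\mathbf g;x_0,\dots,x_q)$ remains allowed when some $x_i$ is omitted. Hence

$$0=df(\mathbf g;y,x_0,\dots,x_q)=(f-de)(\mathbf g;x_0,\dots,x_q).\qquad\dashv$$

Now let $Z^{p,q}$ be the kernel of $d$ on $C^{p,q}$. By Claim 2, we have $C^{\bullet,-1}\cong Z^{\bullet,0}$, and for each $q\geq0$ there is a short exact sequence of complexes

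$$0\longrightarrow Z^{\bullet,q}\longrightarrow C^{\bullet,q}\overset{d}{\longrightarrow}Z^{\bullet,q+1}\longrightarrow0 .$$

The middle complex is exact by Claim 1. For $n\geq1$ the long exact sequences thus give

$$\mathrm H^n_b(G;\mathbb R)\cong\mathrm H^n(Z^{\bullet,0})\cong\mathrm H^{n-1}(Z^{\bullet,1})\cong\cdots\cong\mathrm H^{-2}(Z^{\bullet,n+2}).$$

The last group is zero, because all complexes begin in degree $-1$. $\square$

## 4 Thompson's Group $V$ and the Group $\operatorname{Homeo}(K)$

For a finite binary word $u$, the *cylinder* $uK$ consists of the sequences beginning with $u$. Thompson's group $V$ consists of the homeomorphisms of the form $u_i\xi\mapsto v_i\xi$ for $\xi\in K$, where $u_1K,\dots,u_mK$ and $v_1K,\dots,v_mK$ are partitions of $K$. By compactness, these are exactly the homeomorphisms that are locally given by replacing one prefix with another.

*Proof of Theorem 1.2.* Both groups satisfy (S), since membership of a homeomorphism in either group is a local condition. As $V\leq\operatorname{Homeo}(K)$, it remains to verify (P) for $V$.

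Enlarging $A$ and shrinking $B$ if necessary, we may assume that both are non-empty proper clopen sets. A non-empty clopen set is a finite disjoint union of cylinders, and halving one cylinder raises their number by one. So we can partition each of $A$, $B$, $K\setminus A$ and $K\setminus B$ into the same number of cylinders. Matching the pieces of $A$ with those of $B$, and the pieces of $K\setminus A$ with those of $K\setminus B$, defines $\gamma\in V$ with $\gamma A=B$.

Theorem 1.4 now applies to both groups. $\square$

**Remark 4.1.** The group $V$ is $\mathbb Z$-acyclic [SW], and a group that is both $\mathbb Z$-acyclic and boundedly acyclic is universally boundedly acyclic [FLM, Theorem 5.2]. So the corollary in [And] that $V$ is universally boundedly acyclic follows as it does there.

## 5 Conclusion, Outlook and Further Questions

Besides Bessel's inequality, the proof of Theorem 1.2 uses only Tychonoff's theorem and the long exact sequence in cohomology. It needs no amenable actions, ergodicity, co-amenability or binate groups. On the dynamical side, one swap replaces the dissipators and the commutator computations of [And].

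Several ingredients have clear ancestors.

* The action on germs, and coning off with a germ in general position, come from [MN] and were applied to Cantor sets in [And, WWZZ]. The double complex of Section 3.3 is the standard one behind the use of acyclic resolutions [MR].
* Placing independent random elements in commuting copies of a group is the idea behind Monod's use of Bernoulli shifts [Mon].
* Passing from finite sets to the whole group by compactness is akin to the treatment of directed unions in [FLM].

What we add is the claim in Proposition 2.2. Bessel's inequality needs only independence, whereas the ergodic argument also needs a shift that permutes the copies. This is why the argument can stay on a finite probability space, and why the conjugating elements may be arbitrary.

In one respect the ergodic method gives more: the vanishing theorems of [Mon, CFLM1] hold for all separable dual coefficients, while we have treated only trivial real coefficients. We do not know the answer to the following.

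**Question 5.1.** Does Theorem 1.3 extend to coefficients in all separable dual Banach modules?
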